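\documentclass[11pt, reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\hb}{\bar{\mathrm{H}}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}

\title[The sharp quantitative Alexandrov inequality]{An elementary proof of the sharp quantitative Alexandrov inequality in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}

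\begin{document}

\begin{abstract}
We give a short, self-contained proof of the sharp quantitative Alexandrov inequality of Julin, Morini, Oronzio and Spadaro, including its topological conclusion. All the estimates are derived from the divergence theorem and the area formula.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the stability of the Alexandrov theorem in $\R^3$ when the oscillation of the mean curvature is measured in $L^2$. Julin, Morini, Oronzio and Spadaro \cite{JMOS} proved that, below the perimeter of two equal balls, the square of this oscillation controls the isoperimetric deficit. They used this to obtain exponential convergence for the volume preserving mean curvature flow and for the Mullins--Sekerka flow. Our purpose is to prove their geometric theorem by a direct computation on the given surface.

\subsection{Quantitative Alexandrov inequality}

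Let $P(E)$ be the perimeter of $E\subset\R^3$, let $\h_E$ be the sum of the principal curvatures of $\pa E$, so that $\h_{B_1}=2$, and let $\hb_E$ be the average of $\h_E$ over $\pa E$. The following is \cite[Theorem 1.1]{JMOS}.

\begin{theorem}\label{t:main}
Given $\delta_0>0$, there are constants $C,\delta_1>0$, depending only on $\delta_0$, with the following property. If $E\subset\R^3$ is a $C^2$-regular set and
\begin{equation}\label{e:condition}
|E|=|B_1|,\qquad P(E)\le 4\pi\sqrt[3]{2}-\delta_0,
\end{equation}
then
\begin{equation}\label{e:main}
P(E)-P(B_1)\le C\,\|\h_E-\hb_E\|_{L^2(\pa E)}^2 .
\end{equation}
If furthermore $\pa E$ is smooth and $\|\h_E-\hb_E\|_{L^2(\pa E)}\le\delta_1$, then $\pa E$ is diffeomorphic to $\SSS^2$.
\end{theorem}

For sets which are $C^1$-close to a ball, estimates of this kind are due to Krummel--Maggi \cite{KM} and Morini--Ponsiglione--Spadaro \cite{MPS}. The difficulty in Theorem \ref{t:main} is that small oscillation in $L^2$ does not make $\pa E$ a graph over the sphere. The proof in \cite{JMOS} starts from the non-sharp stability theorem of Julin--Niinikoski \cite{JN} and from lower bounds for the Willmore energy in positive genus. It then uses conformal parametrizations, the existence and regularity of Canham--Helfrich minimizers \cite{MS}, and uniform curvature estimates in order to reach the nearly spherical case.

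Two other approaches have appeared since. Bi--Zhou \cite{BZ26} obtain a linear $W^{2,2}$-estimate for a conformal parametrization by linearizing at the sphere, after applying their qualitative rigidity theorem \cite{BZ22} and \cite{JN}. Figalli--Zhang \cite{FZ} prove a sharp estimate in every dimension for sets with small excess, by means of a spectral gap in $BV$, a rearrangement and a polyhedral approximation. A bubbling theorem such as \cite{JN} is then needed to pass from \eqref{e:condition} to small excess. Both papers contain further conclusions which we do not pursue.

The proof below uses none of these results. It requires no parametrization, regularity theory, compactness theorem for surfaces or spectral analysis. We rescale so that $\hb_E=2$, place the barycenter of $\pa E$ at the origin, and study the vector field $w=x-\nu_E$, which vanishes on the unit sphere. With
\[
\eps=\|\h_E-2\|_{L^2(\pa E)}\qquad\text{and}\qquad \eta^3=\eps^2+\eps\|w\|_{L^2(\pa E)},
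\]
we prove for small $\eps$, in this order, that
\begin{equation}\label{e:scheme}
\int_{\pa E}|w|^3\le C\eta^3,\qquad P(E)-4\pi\le C\eta^3,\qquad \int_{\pa E}|w|^2\le C\eta^3 .
\end{equation}
The last inequality forces $\eta^3\le C\eps^2$, and \eqref{e:main} follows. The first inequality holds because the inner parallel sets of $E$ have too little volume to contain two disjoint balls of nearly maximal radius. It only gives $\|w\|_{L^3}\le C\eps^{1/2}$, but the main observation is that this suffices: an exact identity expresses $P(E)-4\pi$ as an integral which is \emph{cubic} in $w$, up to errors of size $\eta^3$. The third inequality comes from integrating Simon's monotonicity identity with respect to its base point. The same identity also determines the topology.

The earlier work closest to our first step is \cite{JN}, where the argument of Montiel--Ros \cite{MR} is quantified in order to estimate the volume of the inner parallel sets and the area of the set where an interior ball condition fails. Lemma \ref{l:balls} builds on that idea. The monotonicity identity is from \cite{Sim}, see also \cite[Appendix A]{KS}, and it is used to recognize round spheres by Lamm--Sch\"atzle \cite[Section 2]{LS}. The deformation in Proposition \ref{p:top} is the standard one from the critical point theory of distance functions of Grove--Shiohama \cite{GS}. We include proofs of what we need from these sources.

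\section{Notation and Preliminaries}

A $C^2$-regular set is a bounded open set $E\subset\R^3$ with $C^2$ boundary $\Sigma=\pa E$, not assumed to be connected (on boundedness, see Remark \ref{r:bounded}). We write $\nu$ for the outer unit normal and $\kappa_1,\kappa_2$ for the principal curvatures. Integrals over $\Sigma$ are taken with respect to $\mathcal H^2$, and $\|\cdot\|_p$ is the norm of $L^p(\Sigma)$. When the set is clear we drop it from the notation and put
\[
P=P(E),\qquad V=|E|,\qquad \eps=\|\h-\hb\|_2,\qquad
\cW=\frac14\int_\Sigma\h^2=\frac{\hb^2P+\eps^2}{4}.
\]
Both $\eps$ and the Willmore energy $\cW$ are invariant under dilations.

The divergence theorem in $E$ gives, for all $e,z\in\R^3$,
\begin{equation}\label{e:div}
\int_\Sigma\nu=0,\qquad \int_\Sigma(x\cdot e)(\nu\cdot e)=V|e|^2,\qquad \int_\Sigma(x-z)\cdot\nu=3V,
\end{equation}
as well as Gauss' formula
\begin{equation}\label{e:gauss}
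\int_\Sigma\frac{x\cdot\nu}{|x|^3}=4\pi\qquad\text{if }0\in E.
\end{equation}
The tangential divergence theorem $\int_\Sigma\Div^TX=\int_\Sigma\h\,X\cdot\nu$, with $X=x$, gives Minkowski's formula
\begin{equation}\label{e:mink}
\int_\Sigma\h\,x\cdot\nu=2P.
\end{equation}
Finally, every $e\in\SSS^2$ is the normal at a point where $x\cdot e$ is maximal on $\Sigma$, and there $\kappa_1,\kappa_2\ge0$. The area formula for $\nu$ thus yields Willmore's inequality in the form
\begin{equation}\label{e:willmore}
4\pi\le\int_{\{\kappa_1,\kappa_2\ge0\}}\kappa_1\kappa_2\le\frac14\int_\Sigma\h_+^2,
\end{equation}
where $t_+=\max\{t,0\}$.

\subsection{The monotonicity identity}

For $y\in\R^3$ and $x\in\Sigma\setminus\{y\}$ set
\[
k_y(x)=\frac{2\,(x-y)\cdot\nu(x)}{|x-y|^2}.
\]
Each function $k_y$ is bounded, since $\Sigma$ is of class $C^2$.

\begin{lemma}[Simon]\label{l:simon}
The integral $\int_\Sigma(\h k_y-k_y^2)$ equals $4\pi$ if $y\in\Sigma$, and $0$ if $y\notin\Sigma$. Equivalently,
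\begin{equation}\label{e:simon}
\Big\|k_y-\frac{\h}{2}\Big\|_2^2=
\begin{cases}\cW-4\pi&\text{if }y\in\Sigma,\\ \cW&\text{if }y\notin\Sigma.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The field $X=2(x-y)/|x-y|^2$ satisfies $X\cdot\nu=k_y$ and $\Div^TX=k_y^2$, which settles the case $y\notin\Sigma$. If $y\in\Sigma$, we apply the tangential divergence theorem on $\Sigma\setminus B_s(y)$. As $s\to0$, the boundary curve has length $(2\pi+o(1))s$, and the component of $X$ along its outer conormal is $-(2+o(1))/s$. Hence the boundary term tends to $-4\pi$.
\end{proof}

\begin{corollary}\label{c:diam}
If $\cW<8\pi$, then $\Sigma$ is connected and $\diam\Sigma\le 8\|\h\|_1/(8\pi-\cW)$.
\end{corollary}

\begin{proof}
By \eqref{e:willmore}, applied to the region it encloses, each component of $\Sigma$ contributes at least $4\pi$ to $\cW$. So there is only one. Next, let $y\in\Sigma$ and $L>0$. We have $\h k_y-k_y^2\le\h^2/4$ everywhere, and $\h k_y-k_y^2\le 2|\h|/L$ outside $B_L(y)$. Lemma \ref{l:simon} gives
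\begin{equation}\label{e:local}
4\pi\le\frac14\int_{\Sigma\cap B_L(y)}\h^2+\frac2L\|\h\|_1 .
\end{equation}
Adding these inequalities for two points at distance $2L=\diam\Sigma$, we get $8\pi\le\cW+4\|\h\|_1/L$.
\end{proof}

\begin{remark}\label{r:bounded}
Nothing is lost in Theorem \ref{t:main} by considering bounded sets. If $P<\infty$ and $\h\in L^2(\Sigma)$, a cut-off at infinity shows that Lemma \ref{l:simon} and \eqref{e:local} remain valid. For a fixed large $L$, the right-hand side of \eqref{e:local} is less than $4\pi$ when $|y|$ is large. Thus $\Sigma$ is bounded, and so is $E$, since $V<\infty$.
\end{remark}

\subsection{The inner normal map}

Let $d(z)=\dist(z,\R^3\setminus E)$. As $d$ is $1$-Lipschitz, for $x\in\Sigma$ the set of $t\ge0$ with $d(x-t\nu(x))=t$ is a compact interval, which we call $[0,\tau(x)]$. The sets $\{\tau\ge t\}$ are closed, so $\tau$ is a Borel function.

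\begin{lemma}[Montiel--Ros]\label{l:MR}
We have $1-t\h(x)/2\ge0$ for $0\le t\le\tau(x)$. Moreover, for every $s\ge0$,
\begin{equation}\label{e:MR}
|\{d>s\}|\le\int_\Sigma\int_{\{s<t<\tau(x)\}}\Big(1-\frac{t\,\h(x)}2\Big)^2dt .
\end{equation}
\end{lemma}

\begin{proof}
For $0<t\le\tau(x)$ the ball $B_t(x-t\nu(x))$ lies in $E$ and touches $\Sigma$ at $x$, so $1-t\kappa_i(x)\ge0$. The Jacobian of $(x,t)\mapsto x-t\nu(x)$ is then $(1-t\kappa_1)(1-t\kappa_2)\le(1-t\h/2)^2$. If $d(z)>s$ and $x\in\Sigma$ is a nearest point to $z$, then $z=x-t\nu(x)$ with $s<t=d(z)\le\tau(x)$. The area formula gives \eqref{e:MR}.
\end{proof}

\section{Consequences of the Montiel--Ros argument}

We first turn the perimeter bound into a bound on the Willmore energy.

\begin{lemma}\label{l:norm}
There are $\delta,\eps_0>0$, depending only on $\delta_0$, such that \eqref{e:condition} and $\eps\le\eps_0$ imply $\hb>0$ and $\cW\le8\pi-\delta$.
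\end{lemma}

\begin{proof}
Let $\eps\le1$. If $\hb\le0$, then $\h_+\le|\h-\hb|$, which contradicts \eqref{e:willmore}. Hence $\hb>0$. Since $V=|B_1|$, we have $\tau\le1$. Lemma \ref{l:MR} with $s=0$ and the triangle inequality in $L^2(\Sigma\times(0,1))$ give
\[
\sqrt V\le\Big(\int_\Sigma\int_0^1\Big(1-\frac{t\,\hb}2\Big)_+^2dt\Big)^{1/2}+\eps\le\Big(\frac{2P}{3\hb}\Big)^{1/2}+\eps .
\]
As $3V=4\pi$, it follows that $\hb/2\le(1+C\eps)P/(4\pi)$ and
\[
\cW\le(1+C\eps)^2\frac{P^3}{16\pi^2}+\frac{\eps^2}4,
\]
with $C$ universal. The claim follows from \eqref{e:condition}, because $(4\pi\sqrt[3]2)^3/(16\pi^2)=8\pi$.
\end{proof}

After a dilation and a translation we may therefore replace \eqref{e:condition} by
\begin{equation}\label{e:N}
\hb=2,\qquad \cW\le8\pi-\delta,\qquad\int_\Sigma x=0. \tag{$\star$}
\end{equation}
\emph{From here to the end of the proof of Proposition \ref{p:top} we assume \eqref{e:N}, and that $\eps\le1$ is sufficiently small in terms of $\delta$. The letter $C$ stands for constants depending only on $\delta$.} We define
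\[
f=\frac{\h}2-1,\qquad w=x-\nu,\qquad \sigma=(1-\tau)_+,\qquad \eta=\big(\eps^2+\eps\|w\|_2\big)^{1/3}.
\]
By \eqref{e:N}, \eqref{e:div} and \eqref{e:willmore},
\begin{equation}\label{e:basic}
\int_\Sigma f=0,\qquad\|f\|_2=\frac\eps2,\qquad\int_\Sigma w=0,\qquad 4\pi\le\cW=P+\frac{\eps^2}4\le8\pi-\delta .
\end{equation}
Since $\|\h\|_1\le2\sqrt{P\cW}\le16\pi$, Corollary \ref{c:diam} gives $\diam E\le C$. Hence $|x|$, $|w|$ and $\tau$ are at most $C$ on $\Sigma$, and $\eps^2\le\eta^3\le C\eps$. In particular $\eta$ is small. Formula \eqref{e:mink} reads $P-3V=\int_\Sigma f\,x\cdot\nu=\int_\Sigma f\,w\cdot\nu$, so that
\begin{equation}\label{e:PV}
|P-3V|\le\eta^3 .
\end{equation}
Thus $P$ and $V$ are bounded above and below by positive universal constants.

The next lemma says that most points of $\Sigma$ are touched from inside by a ball of radius almost one, and that all such balls have almost the same center.

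\begin{lemma}\label{l:balls}
We have $\|\sigma\|_3\le C\eta$. Moreover, for all $a\ge0$ and $z,z'\in\overline E$,
\begin{equation}\label{e:centers}
d(z),\,d(z')\ge1-a\qquad\Longrightarrow\qquad|z-z'|\le C(a+\eta).
\end{equation}
\end{lemma}

\begin{proof}
The integrand in \eqref{e:MR} is $(1-t-tf)^2$. If $1<t<\tau$, then $0\le1-t-tf\le C|f|$, so the range $t>1$ contributes at most $C\eps^2$. For each $t$ we have $\int_\Sigma(1-t-tf)^2=P(1-t)^2+t^2\eps^2/4$ by \eqref{e:basic}. Therefore
\begin{equation}\label{e:parallel}
|\{d>s\}|\le\frac P3(1-s)^3+C\eps^2\qquad\text{for }0\le s\le1 .
\end{equation}
For $s=0$, taking into account that the range $1-\sigma<t<1$ is absent from \eqref{e:MR}, we obtain more precisely
\[
V\le\frac P3+C\eps^2-\int_\Sigma\int_{1-\sigma}^1(1-t-tf)^2\,dt .
\]
Using $(1-t)^2\le2(1-t-tf)^2+2f^2$ for $t\in[0,1]$, and then \eqref{e:PV}, we conclude that
\[
\frac13\int_\Sigma\sigma^3=\int_\Sigma\int_{1-\sigma}^1(1-t)^2\,dt\le2\Big(\frac P3-V\Big)+C\eps^2\le C\eta^3 .
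\]

In proving \eqref{e:centers} we may assume $a\le1/2$, because $\diam E\le C$. Let $\rho=\frac12\min\{|z-z'|,1\}$. The open balls $B_\rho(z)$ and $B_\rho(z')$ are disjoint and lie in $\{d>1-a-\rho\}$. By \eqref{e:parallel},
\[
8\pi\rho^3\le P(a+\rho)^3+C\eps^2,\qquad\text{hence}\qquad
(8\pi)^{1/3}\rho\le(8\pi-\delta)^{1/3}(a+\rho)+C\eta .
\]
This gives $\rho\le C(a+\eta)$, while $|z-z'|\le C\rho$ by the diameter bound.
\end{proof}

We can now prove the first inequality in \eqref{e:scheme}.

\begin{corollary}\label{c:cubic}
We have $\|w\|_3\le C\eta$ and $d(0)\ge1-C\eta$. In particular $B_{1/2}\subset E$.
\end{corollary}

\begin{proof}
Let $z_0$ be a maximum point of $d$. For every $x\in\Sigma$, the point $z=x-(1-\sigma)\nu=w+\sigma\nu$ satisfies $d(z_0)\ge d(z)=1-\sigma(x)$. By \eqref{e:centers},
\[
|w-z_0|\le C(\sigma+\eta)\qquad\text{on }\Sigma .
\]
Lemma \ref{l:balls} now yields $\|w-z_0\|_3\le C\eta$ and $d(z_0)\ge1-\inf_\Sigma\sigma\ge1-C\eta$. Since $w$ has zero average, we also get $|z_0|\le C\eta$, and the claims follow.
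\end{proof}

\section{Proof of Theorem \ref{t:main}}

The two parts of the theorem correspond to the two propositions below, in which the assumptions and the notation of the previous section remain in force.

\begin{proposition}\label{p:main}
We have
\begin{equation}\label{e:sharp}
|P-4\pi|+|3V-4\pi|+\|w\|_2^2\le C\eps^2,
\end{equation}
and $\|k_y-1\|_2\le C\eps$ for every $y\in\Sigma$.
\end{proposition}

\begin{proof}
\textbf{Step 1:} \emph{We show that $P-4\pi\le C\eta^3$.}
On $\Sigma$ set
\[
r=|x|,\qquad b=1-\frac{x\cdot\nu}{r}=\frac12\Big|\frac xr-\nu\Big|^2,\qquad q=\frac{k_0}2=\frac{x\cdot\nu}{r^2}.
\]
By Corollary \ref{c:cubic}, $1/2\le r\le C$. Also $|x/r-x|=|r-1|\le|w|$, whence $0\le b\le2|w|^2$. Substituting $x\cdot\nu=r(1-b)$ and expanding, we find
\begin{equation}\label{e:identity}
3-x\cdot\nu-2\,\frac{x\cdot\nu}{r^3}-3(q-q^2)=\frac{(1-r)^3+(r-1)(r^2+r+4)\,b+3b^2}{r^2}.
\end{equation}
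Since $|w|\le C$, the right-hand side is at most $C|w|^3$. The left-hand side can be integrated exactly. Indeed, Lemma \ref{l:simon} with $y=0\notin\Sigma$ says that $\int_\Sigma(q-q^2)=-\int_\Sigma fq$, and the other terms are given by \eqref{e:div} and \eqref{e:gauss}. With Corollary \ref{c:cubic} we obtain
\[
2(P-4\pi)+(P-3V)+3\int_\Sigma fq\le C\int_\Sigma|w|^3\le C\eta^3 .
\]
As $f$ has zero average and $|q-1|=|x\cdot w|/r^2\le2|w|$, we have $|\int_\Sigma fq|\le\eps\|w\|_2\le\eta^3$. Together with \eqref{e:PV}, this proves the claim.

\medskip
\textbf{Step 2:} \emph{We show that $\|w\|_2^2\le C\eta^3$.}
By \eqref{e:simon}, \eqref{e:basic} and Step 1,
\begin{equation}\label{e:ky}
\|k_y-1\|_2^2\le2(\cW-4\pi)+2\|f\|_2^2\le C\eta^3\qquad\text{for every }y\in\Sigma .
\end{equation}
Consider on $\Sigma\times\Sigma$ the function
\[
G(x,y)=|x-y|^2\big(1-k_y(x)\big)=|w(x)-y|^2-1=|w(x)|^2+(|y|^2-1)-2\,y\cdot w(x).
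\]
By \eqref{e:ky} and the diameter bound, $\iint G^2\le C\eta^3$. Since both $w$ and $y$ have zero average on $\Sigma$, the term $y\cdot w(x)$ is orthogonal in $L^2(\Sigma\times\Sigma)$ to all functions of $x$ alone and of $y$ alone. Hence
\[
4\iint_{\Sigma\times\Sigma}\big(y\cdot w(x)\big)^2\le\iint_{\Sigma\times\Sigma}G^2\le C\eta^3 .
\]
The second formula in \eqref{e:div} and the Cauchy--Schwarz inequality give $\int_\Sigma(y\cdot e)^2\ge V^2|e|^2/P$ for all $e\in\R^3$. Choosing $e=w(x)$ and integrating in $x$, we obtain the claim.

\medskip
Step 2 states that $\|w\|_2^2\le C(\eps^2+\eps\|w\|_2)$. Thus $\|w\|_2\le C\eps$ and $\eta^3\le C\eps^2$. The proposition follows from Step 1, \eqref{e:basic}, \eqref{e:PV} and \eqref{e:ky}.
\end{proof}

\begin{proposition}\label{p:top}
The surface $\Sigma$ is connected and has Euler characteristic $2$.
\end{proposition}

\begin{proof}
Connectedness was proved in Corollary \ref{c:diam}. For $z\in E$ let $N(z)$ be the compact set of points of $\Sigma$ nearest to $z$. We call $z$ \emph{critical} if it belongs to the convex hull of $N(z)$.

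\medskip
\textbf{Step 1:} \emph{Every critical point satisfies $d(z)\ge1-C\eps$.}
Write $z=\sum_i\theta_iy_i$ as a finite convex combination of points $y_i\in N(z)$. Put $\rho=d(z)$ and $r=|x-z|$, so that $\rho\le r\le C$ and $|x-y_i|\le2r$ for $x\in\Sigma$. We have
\[
\sum_i\theta_i|x-y_i|^2=r^2+\rho^2\qquad\text{and}\qquad\sum_i\theta_i|x-y_i|^2k_{y_i}=r^2k_z .
\]
Subtracting and dividing by $r^2$, we get from Proposition \ref{p:main}
\[
\Big\|k_z-1-\frac{\rho^2}{r^2}\Big\|_2\le4\sum_i\theta_i\|k_{y_i}-1\|_2\le C\eps .
\]
Since $z\notin\Sigma$, formula \eqref{e:simon} gives $\sqrt P\le\sqrt{\cW}=\|k_z-1-f\|_2\le\|\rho^2/r^2\|_2+C\eps$. Squaring yields $\int_\Sigma(1-\rho^4/r^4)\le C\eps$. As $r-\rho\le C(1-\rho/r)\le C(1-\rho^4/r^4)$, we deduce
\[
3V=\int_\Sigma(x-z)\cdot\nu\le\int_\Sigma r\le\rho P+C\eps ,
\]
and \eqref{e:sharp} implies $\rho\ge1-C\eps$.

\medskip
\textbf{Step 2:} \emph{Every compact set $K\subset E$ can be contracted to a point within $E$.}
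By \eqref{e:centers} with $z'=0$ and Corollary \ref{c:cubic}, we can fix $a=a(\delta)\in(0,1)$ such that, for $\eps$ small,
\[
\{d\ge1-a\}\subset B_{1/2}\subset E .
\]
By Step 1, again for $\eps$ small in terms of $\delta$, there are no critical points in $\{0<d\le1-a\}$. Consider the compact set $A=\{\min_Kd\le d\le1-a\}\subset E$. For $z\in A$, separating $z$ from the convex hull of $N(z)$ gives a vector $v$ with
\[
v\cdot(z-y)>d(z)\qquad\text{for all }y\in N(z).
\]
The same $v$ works at all points near $z$, because limits of nearest points are nearest points. A partition of unity therefore produces $X\in C_c^\infty(E;\R^3)$ such that
\[
m(z):=\min_{y\in N(z)}\frac{X(z)\cdot(z-y)}{d(z)}
\]
is nonnegative in $E$ and at least $1$ on $A$. Since $d(z)=\min_{y\in\Sigma}|z-y|$ in $E$, the number $m(z)$ is the right derivative of $d$ along the flow of $X$. Thus $d$ is nondecreasing along the flow, and grows at least at unit rate in $A$. At time $1$ the flow has carried $K$ into $\{d\ge1-a\}$, hence into the ball $B_{1/2}\subset E$, which we contract to its center.

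\medskip
Singular cycles have compact support, so by Step 2 the set $E$ has the homology of a point. The compact $3$-manifold $\overline E$ is homotopy equivalent to its interior, whence $\chi(\overline E)=1$. Its double is a closed $3$-manifold and thus has Euler characteristic zero. This means $2\chi(\overline E)-\chi(\Sigma)=0$, that is, $\chi(\Sigma)=2$.
\end{proof}

It remains to undo the normalization.

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\delta$ and $\eps_0$ be given by Lemma \ref{l:norm}. Choose $\delta_1\in(0,\eps_0]$, depending only on $\delta_0$, so that Propositions \ref{p:main} and \ref{p:top} hold whenever $\eps\le\delta_1$. Let $E$ satisfy \eqref{e:condition}. If $\eps>\delta_1$, then \eqref{e:main} holds with $C=4\pi\sqrt[3]2/\delta_1^2$.

If $\eps\le\delta_1$, a translate $F$ of $(\hb_E/2)E$ satisfies \eqref{e:N}, with the same value of $\eps$. By the scale invariance of the isoperimetric ratio and by \eqref{e:sharp},
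\[
\frac{P(E)}{4\pi}=\frac{P(F)}{4\pi}\Big(\frac{3|F|}{4\pi}\Big)^{-2/3}\le1+C\eps^2,
\]
which is \eqref{e:main}. By Proposition \ref{p:top}, $\pa E$ is a closed connected surface of Euler characteristic $2$. The classification of surfaces shows that it is diffeomorphic to $\SSS^2$.
\end{proof}

\end{document}
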